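\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainagain}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[conj]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Peano continua of prescribed homotopy dimension]{Aspherical Peano continua of prescribed homotopy dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq 3$, we construct an $n$-dimensional Peano continuum whose homotopy groups are all trivial and whose homotopy dimension is $n$. This solves the problem of Eda, Karimov, and Repov\v{s} on the existence of a finite-dimensional, weakly contractible, noncontractible Peano continuum. We deduce that a group of Peano dimension $d$ is the fundamental group of an aspherical Peano continuum of dimension and homotopy dimension $n$, for every $n\geq\max\{d,3\}$. Thus the conjecture of Conner and Kent that Peano dimension equals homotopy dimension has finite-dimensional counterexamples for every group of finite Peano dimension.
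\end{abstract}

\maketitle

\section{Introduction}

An aspherical CW-complex is determined up to homotopy by its fundamental group, so each of its homotopy invariants is an invariant of a group. Whitehead's proof of this fact is not available for spaces with complicated local topology. Nevertheless, the conclusion holds for one-dimensional Peano continua by a theorem of Eda \cite{Eda}, and it is natural to ask how much of it survives in higher dimensions. We consider this question for two notions of dimension.

\begin{defn}
The \emph{homotopy dimension} of a space $X$ is the least $n\leq\infty$ such that $X$ is homotopy equivalent to a Hausdorff space of covering dimension $n$. If a group $G$ is the fundamental group of some aspherical Peano continuum, then its \emph{Peano dimension} is the least covering dimension of such a continuum.
\end{defn}

Cannon and Conner studied the first notion for planar sets \cite{CC}. Conner and Kent introduced the second and proposed that the two agree \cite[Conjecture 1]{CK}.

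\begin{conj}[Conner \& Kent]\label{conjecture}
The homotopy dimension of an aspherical Peano continuum equals the Peano dimension of its fundamental group.
\end{conj}

Their main theorem shows that, among Peano continua which are planar or one-dimensional, the homotopy dimension depends only on the fundamental group \cite[Theorem 1.2]{CK}. Kent later proved the same for the homotopy type \cite{Kent}. We show that from dimension three on the behavior is the opposite: within any weak homotopy type, the homotopy dimension can be raised to any prescribed value.

\begin{thm}\label{main}
Let $Y$ be a Peano continuum and let $\max\{\dim Y,3\}\leq n\leq\infty$. Then there exist a Peano continuum $X\supset Y$ and a retraction $X\to Y$ such that
\begin{enumerate}
\item the retraction is a weak homotopy equivalence, and
\item both the covering dimension and the homotopy dimension of $X$ equal $n$.
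\end{enumerate}
\end{thm}

\begin{cor}\label{groups}
Let $G$ be a group of finite Peano dimension $d$.
\begin{enumerate}
\item Whenever $\max\{d,3\}\leq n\leq\infty$, there is an $n$-dimensional aspherical Peano continuum with fundamental group $G$ and homotopy dimension $n$. In particular, Conjecture \ref{conjecture} has a finite-dimensional counterexample with fundamental group $G$.
\item If $d=2$, the homotopy dimensions of the aspherical Peano continua with fundamental group $G$ are exactly $2,3,\dots,\infty$. If $d\leq 1$, they are $d$ and $3,4,\dots,\infty$, together possibly with $2$.
\end{enumerate}
\end{cor}

The essential case of Theorem \ref{main} is that of a point. A space is \emph{weakly contractible} if it is path-connected and all of its homotopy groups are trivial. A compactum is \emph{cell-like} if each of its maps into an absolute neighborhood retract (ANR) is nullhomotopic. A space is $LC^m$ if each neighborhood $O$ of each point contains a neighborhood $O'$ of that point such that all maps $\mathbb S^i\to O'$ with $i\leq m$ are nullhomotopic in $O$.

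\begin{thm}\label{point}
For every $3\leq n\leq\infty$, there is a weakly contractible, cell-like Peano continuum $W_n$ whose covering dimension and homotopy dimension both equal $n$. If $n$ is finite, then $W_n$ is $LC^{n-3}$.
\end{thm}

The closest earlier result is due to Karimov and Repov\v{s}, who constructed infinite-dimensional Peano continua that are weakly contractible but not contractible; see \cite{KR10}. These already contradict Conjecture \ref{conjecture} if infinite-dimensional spaces are admitted. In finite dimensions, Eda, Karimov, and Repov\v{s} found noncontractible, simply connected, cell-like Peano continua \cite{EKR07,EKR13}, but their two-dimensional examples have nontrivial second homotopy group \cite{EKR09,EKR13}. They asked whether a finite-dimensional Peano continuum can be weakly contractible without being contractible; see \cite[Problem 5.1]{KR10} and the problem closing \cite{EKR13}. Theorem \ref{point} shows that it can, in every dimension at least three.

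The local connectivity in Theorem \ref{point} is within one degree of the best possible, because an aspherical $n$-dimensional Peano continuum which is $LC^{n-1}$ is an ANR (Proposition \ref{anr}). We do not decide whether Conjecture \ref{conjecture} holds for two-dimensional continua. The remaining case is stated as Question \ref{two}.

The continuum $W_n$ is a homotopy-theoretic smash product of an acyclic two-complex $P$ with an earring of $(n-2)$-spheres. Its homotopy groups vanish because $P$ is acyclic. However, any homotopy must keep the very small spheres of the earring small, and this allows us to recover a homotopy in $P$ and lift it to the universal cover, which is not acyclic. The idea of following a small slice through a homotopy and recording where it remains essential appears in the noncontractibility proofs of \cite{EKR07,EKR13}. It is also related to the homotopy invariance of wild sets \cite{BM}, although the wild sets defined there are empty for $W_n$. The fact that a noncontractible acyclic polyhedron has contractible suspension motivated the work of Karimov and Repov\v{s} on suspensions of cell-like compacta \cite{KR99}.

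\section{The continua $W_n$}\label{construction}

All maps are continuous, $I=[0,1]$, and homology is singular with integer coefficients unless stated otherwise. The cone on a space $Z$ is $CZ=(Z\times I)/(Z\times\{1\})$, and we identify $Z$ with $Z\times\{0\}\subset CZ$.

Fix a finite, connected, two-dimensional simplicial complex $P$ which is acyclic and has fundamental group of order $120$. One may take a triangulation of the presentation complex of
\[
\langle a,b\mid a^5b^{-3},\ b^3(ab)^{-2}\rangle;
\]
see \cite[Example 2.38]{Hatcher}. Let $p$ be a vertex of $P$.

Fix $3\leq n\leq\infty$. For $j\geq1$, put $k_j=n-2$ if $n$ is finite and $k_j=j$ if $n=\infty$. Let $E$ be the one-point compactification of the disjoint union of the spaces $\mathbb R^{k_j}$, and let $o$ be the added point. The $j$-th summand together with $o$ is a $k_j$-sphere, which we call $S_j$. The space $E$ is a Peano continuum, and $\diam(S_j)\to0$ in any compatible metric. When $n=3$, it is the Hawaiian earring.

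\begin{defn}
Let $W=W_n$ be the compact metrizable space
\[
W=(P\times E)\ \cup\ \bigl(CP\times\{o\}\bigr)\ \cup\ \bigl(\{p\}\times CE\bigr)\ \subset\ CP\times CE .
\]
Let $W^j\subset W$ be the finite polyhedron defined by the same formula with $S_1\cup\dots\cup S_j$ in place of $E$.
\end{defn}

Thus $W$ is obtained from $P\times E$ by attaching one cone along $P\times\{o\}$ and another along $\{p\}\times E$. The two cones meet only at $(p,o)$.

\begin{lem}\label{peano}
The space $W$ is a Peano continuum of dimension at most $n$.
\end{lem}

\begin{proof}
It is a union of three Peano continua with a common point, so it is a Peano continuum. It is also the union of the compact polyhedra $W^j$, each of dimension at most $n$. The countable closed sum theorem \cite[Theorem III 2]{HW} gives $\dim W\leq n$.
\end{proof}

\begin{lem}\label{weak}
The space $W$ is weakly contractible and cell-like.
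\end{lem}

\begin{proof}
Let $f:A\to B$ be any map of path-connected spaces. Its mapping cone is covered by two open sets: the open cone, which is contractible, and the complement of the apex, which deformation retracts to $B$. Their intersection is $A\times(0,1)$. By van Kampen's theorem, the fundamental group of the mapping cone is the quotient of $\pi_1(B)$ by the normal closure of $f_*\pi_1(A)$. By the Mayer--Vietoris sequence, the mapping cone is acyclic if $f$ induces an isomorphism on homology. Neither statement requires local hypotheses on $A$ or $B$.

The subspace $W'=(P\times E)\cup(\{p\}\times CE)$ is the mapping cone of the inclusion $\{p\}\times E\to P\times E$. Since $P$ is acyclic, the K\"unneth theorem shows that this inclusion induces an isomorphism on homology. Hence $W'$ is acyclic. Since $\pi_1(P\times E)=\pi_1(P)\times\pi_1(E)$, the inclusion $P\times\{o\}\to W'$ induces an isomorphism on fundamental groups. It also induces an isomorphism on homology, both spaces being acyclic. Its mapping cone is $W$, so $W$ is simply connected and acyclic. By the Hurewicz theorem, $W$ is weakly contractible.

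The same argument applies to the polyhedra $W^j$, which are therefore contractible. Collapsing the spheres $S_i$ with $i>j$ to $o$ induces retractions $W\to W^j$, and these converge uniformly to the identity. Thus every map from $W$ into an ANR is a uniform limit of nullhomotopic maps. Sufficiently close maps into an ANR are homotopic, so $W$ is cell-like.
\end{proof}

\begin{lem}\label{local}
Suppose that $n$ is finite. Every point of $W$ has arbitrarily small open neighborhoods which are contractible or homotopy equivalent to $E$. In particular, $W$ is $LC^{n-3}$.
\end{lem}

\begin{proof}
The polyhedron $P$ has a basis of contractible open sets $O$. The space $E$ has a basis of open sets $O'$, each of which is an open ball or deformation retracts to a tail $\bigcup_{i>j}S_i$. Each tail is homeomorphic to $E$.

A point of $P\times E$ has basic neighborhoods
\[
W\cap\Bigl(\bigl(O\times[0,\epsilon)\bigr)\times\bigl(O'\times[0,\epsilon)\bigr)\Bigr),
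\]
which deformation retract along cone lines to $O\times O'$. Each apex has arbitrarily small contractible neighborhoods. Every other point has basic neighborhoods homeomorphic to the product of an open interval with some $O$ or some $O'$. This proves the first assertion. The second follows because $E$ is $(n-3)$-connected. For $n=3$ this just says that $E$ is path-connected, and for $n>3$ it is proved in \cite{EK}.
\end{proof}

\section{Studying homotopies in $W_n$}\label{homotopies}

We begin by fixing notation. Let
\[
U=(CP\setminus P)\times\{o\}\qquad\text{and}\qquad V=\{p\}\times(CE\setminus E)
\]
be the two open cones in $W$, with apexes $u\in U$ and $v\in V$. Fix a metric on $W$ and a number $\eta>0$ such that the $\eta$-balls about $u$ and $v$ lie in $U$ and $V$, respectively.

The two coordinate projections, followed by retraction along cone lines, give maps
\[
\rho:W\setminus\{u\}\to P\qquad\text{and}\qquad r:W\setminus\{v\}\to E .
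\]
Let $r_j:W\setminus\{v\}\to S_j$ be $r$ followed by the retraction of $E$ which sends all the other spheres to $o$. The map $\rho$ has the constant value $p$ on $\{p\}\times CE$, and $r_j$ has the constant value $o$ on $CP\times\{o\}$. Consequently, for $w\in W\setminus\{u,v\}$,
\begin{equation}\label{coordinates}
\rho(w)\neq p\ \text{ and }\ r_j(w)\neq o\quad\Longrightarrow\quad w=\bigl(\rho(w),r_j(w)\bigr)\in P\times S_j .
\end{equation}

Let $\pi:\widetilde P\to P$ be the universal cover, with the lifted triangulation. It is a simply connected two-complex of Euler characteristic $120$, so $\pi_2(\widetilde P)\cong H_2(\widetilde P)\cong\mathbb Z^{119}$. Choose a map $\tilde e:\mathbb S^2\to\widetilde P$ representing a nonzero homology class. This class is a nonzero simplicial $2$-cycle. Choose an open $2$-simplex $\tilde\sigma$ on which its coefficient is nonzero, and let
\[
q:\widetilde P\to Q=\widetilde P/(\widetilde P\setminus\tilde\sigma)
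\]
be the quotient map. Then $Q$ is a $2$-sphere, based at the collapsed set, and
\begin{equation}\label{degree}
\deg(q\circ\tilde e)\neq0 .
\end{equation}
Put $e=\pi\circ\tilde e$ and $\sigma=\pi(\tilde\sigma)$, and let
\[
D_j=\sigma\times\bigl(S_j\setminus\{o\}\bigr).
\]
The set $D_j$ is open in $P\times E$ and misses both closed cones. Hence it is an open subset of $W$ homeomorphic to $\mathbb R^{k_j+2}$.

\begin{defn}
A homotopy $F:\mathbb S^2\times S_j\times I\to W$ is \emph{thin} if the set $F(\{x\}\times S_j\times\{t\})$ has diameter less than $\eta$ for every $x\in\mathbb S^2$ and $t\in I$.
\end{defn}

The map $(x,s)\mapsto(e(x),s)$ from $\mathbb S^2\times S_j$ to $W$ is nullhomotopic, since it takes values in $W^j$. The key point is that a thin homotopy cannot move it off even one point of $D_j$.

\begin{lem}[Thin Homotopy Lemma]\label{thin}
Let $F:\mathbb S^2\times S_j\times I\to W$ be a thin homotopy with $F(x,s,0)=(e(x),s)$. Then $F(\mathbb S^2\times S_j\times\{1\})$ contains $D_j$.
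\end{lem}

\begin{proof}
Let $N=\mathbb S^2\times I$. For $z=(x,t)\in N$, define $F_z:S_j\to W$ by $F_z(s)=F(x,s,t)$.

\smallskip
\textbf{Step 1: The slices of degree one.} Since $S_j$ is compact, the sets
\begin{gather*}
N_U=\{z\mid F_z(S_j)\subset U\},\qquad N_V=\{z\mid F_z(S_j)\subset V\},\\
N_0=\bigl\{z\mid F_z(S_j)\subset W\setminus\{u,v\}\bigr\}
\end{gather*}
are open in $N$. They cover $N$, because a set of diameter less than $\eta$ which contains $u$ or $v$ lies in $U$ or $V$.

For $z\in N_0$, the degree of $r_j\circ F_z:S_j\to S_j$ is defined, and it is a locally constant function of $z$. Let
\[
A=\{z\in N_0\mid \deg(r_j\circ F_z)=1\}.
\]
Both $A$ and $N_0\setminus A$ are open in $N$, and $\mathbb S^2\times\{0\}\subset A$. Since $r_j$ is constant on $U$, the open set $N_U$ is disjoint from $A$. A point of $\cl(A)\setminus A$ therefore lies in neither $N_0$ nor $N_U$, so it lies in $N_V$. It follows that $A$ and
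\[
A'=N_V\cup\bigl(N\setminus\cl(A)\bigr)
\]
form an open cover of $N$, with $A\cap A'\subset N_V$.

\smallskip
\textbf{Step 2: A homotopy in $P$.} Define $G:N\times S_j\to P$ by
\[
G(z,s)=\begin{cases}\rho\bigl(F_z(s)\bigr)&\text{if } z\in A,\\ p&\text{if } z\in A'.\end{cases}
\]
The two formulas agree when $z\in A\cap A'$, since $\rho(V)=\{p\}$. Hence $G$ is well defined and continuous. It is a homotopy of maps $\mathbb S^2\times S_j\to P$ with $G((x,0),s)=e(x)$. By the homotopy lifting property, it has a lift $\widetilde G:N\times S_j\to\widetilde P$ with $\widetilde G((x,0),s)=\tilde e(x)$. If $z\in A'$, then $\widetilde G(z,s)$ is a vertex of $\widetilde P$, so $q(\widetilde G(z,s))$ is the base point of $Q$.

\smallskip
\textbf{Step 3: A map of nonzero degree.} Base $S_j$ at $o$. The smash product $Q\wedge S_j$ is a sphere of dimension $k_j+2$, whose base point we denote by $*$. Define $\Psi:N\times S_j\to Q\wedge S_j$ by
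\[
\Psi(z,s)=\begin{cases}q\bigl(\widetilde G(z,s)\bigr)\wedge r_j\bigl(F_z(s)\bigr)&\text{if } z\in A,\\ *&\text{if } z\in A'.\end{cases}
\]
By the last sentence of Step 2, the formulas agree when $z\in A\cap A'$. Hence $\Psi$ is continuous, and we may regard it as a homotopy
\[
\Psi_t:\mathbb S^2\times S_j\to Q\wedge S_j
\]
of maps between closed, connected, orientable manifolds of the same dimension. The map $\Psi_0(x,s)=q(\tilde e(x))\wedge s$ is $(q\circ\tilde e)\times\mathrm{id}$ followed by the collapse $Q\times S_j\to Q\wedge S_j$, which has degree $\pm1$. By \eqref{degree}, $\Psi_0$ has nonzero degree. Thus $\Psi_1$ has nonzero degree and is surjective.

Now let $(y,s')\in D_j$, and let $\tilde y\in\tilde\sigma$ lie over $y$. Choose $z\in\mathbb S^2\times\{1\}$ and $s\in S_j$ with $\Psi(z,s)=q(\tilde y)\wedge s'$. This point is not $*$, so $z\in A$, $\widetilde G(z,s)=\tilde y$, and $r_j(F_z(s))=s'\neq o$. Hence $\rho(F_z(s))=y\neq p$, and \eqref{coordinates} gives $F_z(s)=(y,s')$.
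\end{proof}

\section{Proof of Theorem \ref{point}}

We will combine Lemma \ref{thin} with the following classical extension theorem.

\begin{thm}[{\cite[Theorem VI 4]{HW}}]\label{extension}
If $Z$ is a separable metric space of dimension at most $m$, then every map from a closed subset of $Z$ to $\mathbb S^m$ extends over $Z$.
\end{thm}

\begin{prop}\label{factor}
The inclusion $\iota:P\times E\to W_n$ is not homotopic to any map which factors through a Hausdorff space of covering dimension less than $n$.
\end{prop}

\begin{proof}
Suppose that $H:P\times E\times I\to W$ is a homotopy from $\iota$ to $b\circ a$, where $a:P\times E\to Z$ and $b:Z\to W$ are maps and $Z$ is Hausdorff with $\dim Z<n$. The image of $a$ is compact and metrizable. It is closed in $Z$, so its dimension is at most $\dim Z$. We may therefore assume that $Z$ is a compact metric space.

Since $H$ is uniformly continuous and $\diam(S_j)\to0$, all sufficiently large $j$ satisfy
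\begin{equation}\label{small}
\diam H\bigl(\{y\}\times S_j\times\{t\}\bigr)<\eta/2\qquad\text{for all } y\in P,\ t\in I .
\end{equation}
Fix such a $j$ with $\dim Z\leq k_j+1$. This last inequality is automatic if $n$ is finite, and it holds for all large $j$ if $n=\infty$.

Identify $D_j$ with $\mathbb R^{k_j+2}$, and choose a closed round ball $B\subset D_j$ whose diameter in $W$ is less than $\eta/4$. By Theorem \ref{extension}, the restriction of $b$ to $b^{-1}(\partial B)$ extends to a map $b':b^{-1}(B)\to\partial B$. Define $b_t:Z\to W$ to be $(1-t)b+tb'$ on $b^{-1}(B)$ and to be $b$ on $Z\setminus b^{-1}(\inte B)$. These two sets are closed, since $D_j$ is open in $W$, and the definitions agree on their intersection. Thus $b_t$ is a homotopy with $b_0=b$. Each $b_t$ is within $\eta/4$ of $b$, and the image of $b_1$ misses $\inte B$.

Define $F:\mathbb S^2\times S_j\times I\to W$ by
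\[
F(x,s,t)=\begin{cases}H\bigl(e(x),s,2t\bigr)&\text{if } t\leq1/2,\\ b_{2t-1}\bigl(a(e(x),s)\bigr)&\text{if } t\geq1/2.\end{cases}
\]
By \eqref{small}, each set $F(\{x\}\times S_j\times\{t\})$ has diameter less than $\eta/2+2(\eta/4)=\eta$. So $F$ is a thin homotopy which starts at $(x,s)\mapsto(e(x),s)$ and ends at a map missing $\inte B\subset D_j$. This contradicts Lemma \ref{thin}.
\end{proof}

\begin{cor}\label{lower}
If $\iota:P\times E\to W_n$ factors through a space $X$, then $X$ has homotopy dimension at least $n$.
\end{cor}

\begin{proof}
Write $\iota=\beta\circ\alpha$ with $\alpha:P\times E\to X$ and $\beta:X\to W_n$. Let $f:X\to Z$ be a homotopy equivalence to a Hausdorff space, with homotopy inverse $g$. Then $\iota$ is homotopic to $(\beta\circ g)\circ(f\circ\alpha)$, so $\dim Z\geq n$ by Proposition \ref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
By Corollary \ref{lower}, the homotopy dimension of $W_n$ is at least $n$. By Lemma \ref{peano}, $W_n$ is a Peano continuum of covering dimension at most $n$. Hence both dimensions equal $n$. The other assertions are Lemmas \ref{weak} and \ref{local}.
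\end{proof}

\section{Proof of Theorem \ref{main}}

Since the continuum $Y$ is arbitrary, we need a gluing theorem with no local hypotheses.

\begin{lem}[{\cite[Corollary 4K.2]{Hatcher}}]\label{glue}
Let $\{A_1,A_2\}$ and $\{B_1,B_2\}$ be open covers of spaces $A$ and $B$, and let $f:A\to B$ be a map with $f(A_i)\subset B_i$. If the restrictions $A_1\to B_1$, $A_2\to B_2$, and $A_1\cap A_2\to B_1\cap B_2$ are weak homotopy equivalences, then so is $f$.
\end{lem}

We recall the statement to be proved.

\begin{mainagain}
Let $Y$ be a Peano continuum and let $\max\{\dim Y,3\}\leq n\leq\infty$. Then there exist a Peano continuum $X\supset Y$ and a retraction $X\to Y$ such that
\begin{enumerate}
\item the retraction is a weak homotopy equivalence, and
\item both the covering dimension and the homotopy dimension of $X$ equal $n$.
\end{enumerate}
\end{mainagain}

\begin{proof}
Form $X=Y\cup J\cup W_n$ from the disjoint union of $Y$ and $W_n$ by adding an arc $J$ from a point $y_0\in Y$ to $u\in W_n$. This is a Peano continuum, and sending $J\cup W_n$ to $y_0$ retracts it onto $Y$.

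\emph{Statement \textup{(1)}:} Let $f:X\to Y\cup J$ collapse $W_n$ to $u$. Take
\[
A_1=X\setminus W_n,\quad A_2=X\setminus Y,\quad B_1=(Y\cup J)\setminus\{u\},\quad B_2=J\setminus\{y_0\}.
\]
The maps $A_1\to B_1$ and $A_1\cap A_2\to B_1\cap B_2$ are homeomorphisms. The set $A_2$ deformation retracts to $W_n$, so $A_2$ and $B_2$ are both weakly contractible. By Lemma \ref{glue}, $f$ is a weak homotopy equivalence. Our retraction is $f$ followed by the homotopy equivalence $Y\cup J\to Y$.

\emph{Statement \textup{(2)}:} The closed sum theorem gives $\dim X\leq n$. Since $W_n$ is a retract of $X$, the map $\iota$ factors through $X$. By Corollary \ref{lower}, the homotopy dimension of $X$ is at least $n$. Hence both dimensions equal $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Let $Y$ be a $d$-dimensional aspherical Peano continuum with fundamental group $G$. Statement (1) follows by applying Theorem \ref{main} to $Y$.

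For (2), let $X$ be any aspherical Peano continuum with fundamental group $G$. If $X$ has homotopy dimension zero, then it is contractible and $d=0$. If $X$ has homotopy dimension one, then it is homotopy equivalent to a one-dimensional Peano continuum by \cite[Theorem 1.4]{CK}. That continuum is not simply connected, since otherwise it would be a dendrite and hence contractible. So $d=1$. Thus a value $i\in\{0,1\}$ can occur as the homotopy dimension only when $d=i$. If $d\leq2$, it follows that the homotopy dimension of $Y$, which is at most $d$, equals $d$. Together with (1), this proves (2).
\end{proof}

We next check that $LC^{n-3}$ cannot be replaced by $LC^{n-1}$ in Theorem \ref{point}. This is a short consequence of the following classical facts about a compact metric space $X$.
\begin{enumerate}[(i)]
\item\label{realize} If $X$ is $LC^{n-1}$, then for each $\epsilon>0$ there is a $\delta>0$ with the following property. If $K$ is a finite simplicial complex of dimension at most $n$, then every map $K^{(0)}\to X$ sending adjacent vertices to points within $\delta$ of each other extends to a map $K\to X$ sending each simplex to a set of diameter less than $\epsilon$ \cite[Chapter V]{Hu}.
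\item\label{hurewicz} For $m\geq1$, the space $X$ is $LC^m$ if and only if it is $LC^1$ and $lc^m$ \cite{Hurewicz,Newman}. Here $lc^m$ means that every closed neighborhood $C'$ of a point contains a closed neighborhood $C$ of that point such that $C\to C'$ induces zero on reduced integral \v{C}ech homology in degrees at most $m$.
\item\label{kuratowski} If $X$ is $LC^n$ and $\dim X\leq n<\infty$, then $X$ is an ANR \cite[Chapter V]{Hu}.
\end{enumerate}

\begin{prop}\label{anr}
Let $2\leq n<\infty$, and let $X$ be an aspherical Peano continuum which is $LC^{n-1}$ and has dimension at most $n$. Then $X$ is an ANR. In particular, $X$ is homotopy equivalent to a $K(\pi_1(X),1)$ complex.
\end{prop}

\begin{proof}
Since $X$ is compact and $LC^1$, there is a $\gamma>0$ such that every loop of diameter less than $3\gamma$ is nullhomotopic. Let $C\subset X$ be closed with $\diam(C)<\gamma$. Take a fine finite open cover of $C$ whose nerve $K$ has dimension at most $n$, and let $\kappa:C\to K$ be a canonical map. Send each vertex of $K$ to a point of the corresponding member of the cover, and extend by (\ref{realize}) to $\lambda:K\to X$. By taking the cover fine enough, we can make $\lambda\circ\kappa$ as close as we wish to the inclusion of $C$, with $\diam\lambda(K)<3\gamma$. Then $\lambda$ sends every loop to a nullhomotopic loop. As $X$ is aspherical and $K$ is a complex, $\lambda$ is nullhomotopic.

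So the inclusion $C\to X$ is a uniform limit of nullhomotopic maps. Its composition with any map from $X$ to a finite polyhedron is therefore nullhomotopic, and $\check H_n(C)\to\check H_n(X)$ is zero. This homomorphism is also injective. Indeed, it is an inverse limit of homomorphisms $H_n(L)\to H_n(L')$, where $L$ is a subcomplex of a nerve $L'$ of dimension at most $n$, and each of these is injective. Hence $\check H_n(C)=0$.

By (\ref{hurewicz}), $X$ is $lc^{n-1}$, and the previous paragraph now shows that it is $lc^n$. By (\ref{hurewicz}) and (\ref{kuratowski}), $X$ is an ANR. The last assertion holds because an ANR has the homotopy type of a CW-complex.
\end{proof}

\section{Example}

The continuum $W_3$ has arbitrarily small loops which bound only large discs. This cannot happen in a planar or one-dimensional set, so one might hope to save Conjecture \ref{conjecture} by excluding it. Omitting one of the two cones shows that this does not work.

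\begin{prop}
Let $E$ be the Hawaiian earring and let
\[
X=(P\times E)\cup\bigl(CP\times\{o\}\bigr)\subset W_3 .
\]
Then $X$ is an aspherical Peano continuum of dimension and homotopy dimension three, and $\pi_1(X)\cong\pi_1(E)$. Moreover, every point of $X$ has arbitrarily small aspherical open neighborhoods whose fundamental groups inject into $\pi_1(X)$.
\end{prop}

\begin{proof}
The space $X$ is a Peano continuum with $P\times E\subset X\subset W_3$. By Lemma \ref{peano} and Corollary \ref{lower}, both of its dimensions equal three. It is the mapping cone of $P\times\{o\}\to P\times E$, so van Kampen's theorem shows that $r:X\to E$ induces an isomorphism on fundamental groups.

Let $(K,k_0)\to(E,o)$ be a weak homotopy equivalence from a CW-complex based at a vertex. Since $E$ is aspherical \cite{CF}, the universal cover $\widetilde K$ is contractible. Put $X_K=(P\times K)\cup(CP\times\{k_0\})$. Lemma \ref{glue}, applied to the open cone and the complement of its apex, shows that the induced map $X_K\to X$ is a weak homotopy equivalence. The complex $X_K$ is covered by $(P\times\widetilde K)\cup(CP\times\Lambda)$, where $\Lambda\subset\widetilde K$ is the fiber over $k_0$. This cover is homotopy equivalent to a nonempty family of cones on $P$ glued along their common base. It is therefore simply connected and acyclic, hence contractible. Thus $X_K$ and $X$ are aspherical.

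Finally, intersect the neighborhoods in the proof of Lemma \ref{local} with $X$. Those which are not contractible are mapped by $r$, through a homotopy equivalence, onto an open set $O'\subset E$ that deformation retracts to a tail of $E$. Each tail is an aspherical retract of $E$, which gives the last assertion.
\end{proof}

Our construction needs two dimensions for the acyclic complex and one for the earring. Since an acyclic graph is contractible, it gives nothing in dimension two. By the proof of Corollary \ref{groups}, Conjecture \ref{conjecture} holds for all continua of dimension at most two exactly when the first part of the following question has a negative answer.

\begin{quest}\label{two}
Is there a two-dimensional aspherical Peano continuum of homotopy dimension two whose fundamental group is that of a one-dimensional Peano continuum? Can such a continuum be simply connected?
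\end{quest}

\end{document}
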